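\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sys}{sys}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Lefschetz fibrations with infinitely many sections, all isomorphic}
\author{Claude}
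\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Serv\'an showed that a Lefschetz fibration of genus $g\geq 2$ over $S^2$ can have infinitely many homologically distinct sections, obtained by twisting one section along a torus. We prove that every fiber sum with a section has infinitely many sections up to isotopy. We also prove a converse: for a large class of twisted fiber sums, twisting accounts for all sections. As an application we give, in every genus $g \geq 2$, a Lefschetz fibration with infinitely many homologically distinct symplectic sections, we list all of its sections, and we show that any two are isomorphic. We also give a fibration with exactly $8(g-1)$ sections. This settles the existence questions posed by Lee and Serv\'an.
\end{abstract}
\maketitle

\section{Introduction}

A nontrivial holomorphic Lefschetz fibration of genus $g\geq2$ has finitely many holomorphic sections, by the theorem of Manin and Grauert. Smooth sections behave differently. Lee--Serv\'an \cite{LS} found fibrations with infinitely many homologically distinct sections, and Baykur--Hamada \cite{BaHa} found fibrations of genus $7$ and $9$ with none. Hillman--Pedrotti \cite{HP} expressed the existence of a section as an equation in the fundamental group of the fiber. These results produce sections or obstruct them, but they do not describe the set of all sections of a fibration that has some. In this paper we determine that set for a family of fibrations in every genus.

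All Lefschetz fibrations below have base $S^2$, genus $g\geq 2$ and at least one critical point. They are relatively minimal and injective on their critical points. Sections are smooth, and two sections are \emph{isotopic} if they are joined by a path of sections. We write $\cS(X)$ for the set of isotopy classes of sections of a fibration $X\to S^2$. Two sections are \emph{isomorphic} if one is carried to the other by an automorphism of the fibration, that is, an orientation-preserving diffeomorphism of $X$ covering one of $S^2$.

\subsection{Classifying sections}
The main theorem of \cite[Theorem 1.2]{LS} gives, for each $g\geq2$, a fibration with a family of homologically distinct symplectic sections indexed by $\Z$. In \cite[Question 1.10]{LS} the authors ask whether a fibration with infinitely many homotopy classes of sections can have finitely many isomorphism classes of sections, or even a single one. The difficulty, as they point out, is to exclude sections that do not come from their construction. We strengthen their theorem as follows and answer both parts of the question affirmatively.

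\begin{thm}\label{thm:main}
For every $g\geq2$ there is a genus-$g$ Lefschetz fibration $M\to S^2$ with the following properties.
\begin{enumerate}[(a)]
\item There is an explicit bijection $\cS(M)\cong\{1,\dots,8(g-1)\}^2\times\pi_1(\Sigma_g)$.
\item The homology classes of sections include a coset of a subgroup of $H_2(M;\Z)$ of rank $2g-2$. In particular, there are infinitely many of them.
\item There is a symplectic form on $M$ for which the fibers are symplectic and every section is isotopic to a symplectic section.
\item Any two sections are isomorphic.
\end{enumerate}
\end{thm}

The fibration $M$ is a fiber sum. Lee--Serv\'an obtain infinitely many sections on untwisted doubles and on sums of fibrations with trivial first homology, assuming that the summands have sections \cite[Corollaries 1.4 and 6.3]{LS}. If sections are counted up to isotopy, no condition on the summands or the gluing is needed.

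\begin{thm}\label{thm:sums}
If a fiber sum of two Lefschetz fibrations has a section, then it has infinitely many pairwise non-isotopic sections. These can be chosen symplectic for a single symplectic form with symplectic fibers.
\end{thm}

Most of our work goes into a converse. Given sections $s_1,s_2$ of the summands and $u\in\pi_1(\Sigma_g)$, one forms a section $\sigma(s_1,s_2,u)$ of the sum by joining $s_1$ to $s_2$ along $u$; see Section \ref{sec:sums}. Call a fibration \emph{sparse} if its vanishing cycles, taken along all paths, are not dense in the space $\PML$ of projective measured laminations of the fiber. A fibration is sparse whenever its monodromy commutes with a noncentral mapping class. For example, hyperelliptic fibrations of genus $g\geq3$ are sparse.

\begin{thm}\label{thm:rigid}
Let $X_1,X_2$ be sparse, fiber sum indecomposable Lefschetz fibrations of genus $g$. If $g=2$, assume that neither monodromy group contains the hyperelliptic involution. Then every coset of the Torelli group contains infinitely many gluing maps $\varphi$ for which
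\[
\sigma:\cS(X_1)\times\cS(X_2)\times\pi_1(\Sigma_g)\to\cS(X_1\#_\varphi X_2)
\]
is a bijection.
\end{thm}

To prove this we study the loop in the fiber that a section traces over the neck of the sum. We show that the nontrivial loops that can arise from one summand stay away from an open set of laminations. The proof draws tracks on the base, in the manner of Culler \cite{Cul} and Dunwoody \cite{Dun}. In place of an action on a tree it uses the projection complexes of Bestvina--Bromberg--Fujiwara \cite{BBF}, in the exact form due to those authors and Sisto \cite{BBFS}.

\subsection{Finitely many sections}
In \cite[Question 1.7]{LS} it is asked whether a fibration can have a finite, positive number of homotopy classes of sections, and whether that number can be bounded effectively.

\begin{thm}\label{thm:finite}\hfill
\begin{enumerate}[(a)]
\item For every $g\geq2$ there is a genus-$g$ Lefschetz fibration with exactly $8(g-1)$ sections up to isotopy. These are pairwise homologically distinct, so the count up to homotopy is the same.
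\item If $M\to S^2$ has $r$ singular fibers and $b^+(M)=1$, then its sections represent at most $r\lceil3\sqrt r\,\rceil^{r+2}$ classes in $H_2(M;\Z)/\mathrm{torsion}$.
\item For every $m \geq 1$ there is a genus-$2$ fiber sum with $16$ singular fibers whose sections represent finitely many, but at least $m$, classes in $H_2(M;\Z)$.
\end{enumerate}
\end{thm}

Part (c) shows that torsion must be excluded in (b). It also shows that ``non-isotopic'' cannot be replaced by ``homologically distinct'' in Theorem \ref{thm:sums}.

We do not obtain a criterion that decides whether an arbitrary indecomposable fibration has infinitely many sections, nor an effective bound when $b^+>1$. The following remains open.

\begin{question}
Is every section of an arbitrary Lefschetz fibration obtained from a finite list of sections by isotopies, automorphisms and twists along tori?
\end{question}

\subsection{Organization of the paper}
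Section \ref{sec:prelim} fixes notation and states the main technical result, Theorem \ref{thm:defects}. Section \ref{sec:sums} proves Theorem \ref{thm:sums} and deduces Theorem \ref{thm:rigid} from Theorem \ref{thm:defects}, which is proved in Section \ref{sec:defects}. Section \ref{sec:finite} proves Theorem \ref{thm:finite}, and Section \ref{sec:isom} proves Theorem \ref{thm:main}.

\section{Lefschetz fibrations, sections and defects}\label{sec:prelim}

In this section we attach a set of closed curves to each fibration and state our main result about that set.

\subsection{Monodromy}
Fix a hyperbolic metric and a base point $p$ on $\Sigma=\Sigma_g$, and let $\Pi=\pi_1(\Sigma,p)$. We identify $\Pi$ with the deck group of $\HH\to\Sigma$ and with the point-pushing subgroup of $\Mod(\Sigma,p)$. The group $\Mod(\Sigma,p)$ acts on $\partial\HH$, extending the action of $\Pi$. It therefore acts on the geodesics of $\HH$ and preserves crossing. We compose loops so that monodromy is a homomorphism.

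Let $\pi:X\to S^2$ be a Lefschetz fibration with reference fiber $\pi^{-1}(b)=\Sigma$ and monodromy group $G\leq\Mod(\Sigma)$. Let $\alpha_1,\dots,\alpha_r$ be the vanishing cycles of a Hurwitz system of paths. The set of all vanishing cycles is $\cV(X)=G\cdot\{\alpha_1,\dots,\alpha_r\}$.

A \emph{pointed section} is a section $s$ together with a homotopy class of paths in $\Sigma$ from $p$ to $s(b)$. It determines a factorization
\[
t_r\cdots t_1=1\in\Mod(\Sigma,p),
\]
where $t_i$ is a Dehn twist lifting $T_{\alpha_i}$. Changing the path conjugates all the $t_i$ by one element of $\Pi$. Isotopic sections have the same factorization up to such a conjugation.

The argument in the next lemma goes back to \cite{Smi} and \cite{ABKP}.

\begin{lem}\label{lem:circle}
Let $t_1,\dots,t_r\in\Mod(\Sigma,p)$, with $r\geq1$, be right-handed Dehn twists about curves that are essential in $\Sigma$. Suppose that $t_r\cdots t_1\in\Pi$.
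\begin{enumerate}[(a)]
\item No nontrivial element of $\Pi$ commutes with every $t_i$. Consequently the vanishing cycles $\alpha_1,\dots,\alpha_r$ of a Lefschetz fibration fill $\Sigma$.
\item If $t_r\cdots t_1$ is the factorization of a section $s$, then $0<-[s]^2<r$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $\partial\HH$ with $\R/\Z$. Each $t_i$ acts as an earthquake, so for a suitable orientation it has a lift $\tilde t_i\neq\mathrm{id}$ to $\R$ with $x\leq\tilde t_i(x)<x+1$.

If $1\neq v\in\Pi$ commutes with every $t_i$, then every $\tilde t_i$ fixes the lifts of the fixed points of $v$. The product $\tilde t_r\cdots\tilde t_1$ is then a lift of an element of $\Pi$ that has fixed points, is not the identity, and moves no point backwards. This is impossible, because a nontrivial element of $\Pi$ moves the two arcs between its fixed points in opposite directions. If some essential closed curve missed all the $\alpha_i$, we could place $p$ on it and obtain such a $v$. This proves (a).

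In the situation of (b), the factorization lifts to the surface with one boundary component, where its product is the $(-[s]^2)$-th power of the boundary twist \cite[Lemma 2.3]{Smi}. Hence $\tilde t_r\cdots\tilde t_1$ is translation by $-[s]^2$, and the bounds follow.
\end{proof}

\subsection{Defects}
Let $X^\circ$ be the complement in $X$ of the fibers over a small open disk of regular values, so that $\partial X^\circ=\Sigma\times S^1$. A section of $X^\circ$ restricts on the boundary to the graph of a loop in $\Sigma$. We call the free homotopy class of this loop the \emph{defect} of the section. Equivalently, the section has monodromies $t_1,\dots,t_r$ as above, and $t_r\cdots t_1\in\Pi$ represents the defect up to inversion. Let $\cD(X)$ be the set of nontrivial defects, regarded as unoriented closed curves. These are the nontrivial loops characterized algebraically in \cite{HP}.

For $\varphi\in\Mod(\Sigma)$, the fiber sum is
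\[
X_1\#_\varphi X_2=X_1^\circ\cup(\Sigma\times S^1\times[0,1])\cup X_2^\circ,
\]
where $X_2^\circ$ is attached to the \emph{neck} $\Sigma\times S^1\times[0,1]$ using $\varphi$. We do not assume that the summands have sections. A fibration is such a sum exactly when some simple closed curve of regular values, with critical values on both sides, has trivial monodromy. Otherwise it is \emph{indecomposable}.

A section of $X_1\#_\varphi X_2$ has a defect in the neck, which is either trivial or lies in $\cD(X_1)\cap\varphi\cD(X_2)$. We call the section \emph{split} if its defect is trivial.

\subsection{Statement of the main technical theorem}
Write $\ell$ for hyperbolic length and $i$ for geometric intersection number. By Bonahon \cite{Bon}, both extend continuously to geodesic currents, and the space of currents of length one is compact. In particular $i(\mu,\nu)\leq C\ell(\mu)\ell(\nu)$ for some constant $C$. For a set $\mathcal A$ of essential closed curves, define
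\[
U(\mathcal A)=\Big\{[\lambda]\in\PML:\ \inf_{\gamma\in\mathcal A}\frac{i(\lambda,\gamma)}{\ell(\gamma)}>0\Big\}.
\]
By compactness this set is open, and for each compact subset of it there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:uniform}
i(\lambda,\gamma)\geq\varepsilon\,\ell(\lambda)\ell(\gamma)\qquad\text{for all $[\lambda]$ in that subset and all }\gamma\in\mathcal A.
\end{equation}

We also use the following standard facts \cite{FLP}. The action of $\Mod(\Sigma)$ on $\PML$ is minimal. Hence separating curves are dense, and so are attracting laminations of pseudo-Anosov maps. Such a lamination is minimal and filling, and it has positive intersection with every nonzero measured lamination not proportional to it.

\begin{thm}\label{thm:defects}
Let $X$ be sparse and indecomposable. If $g=2$, assume that $G$ does not contain the hyperelliptic involution. Then $U(\cD(X))\neq\emptyset$.
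\end{thm}

\begin{rmk}
If $X$ has a section, sparseness is necessary for this conclusion. Sliding one vanishing cycle across $p$ in the factorization of the section changes the product to a point-push along that cycle. Thus $\cV(X)\subseteq\cD(X)$, and $U(\cD(X))$ is empty if $\cV(X)$ is dense.
\end{rmk}

\section{Sections of fiber sums}\label{sec:sums}

In this section we classify the split sections of $M=X_1\#_\varphi X_2$ and prove Theorems \ref{thm:sums} and \ref{thm:rigid}. The construction is the twisting of \cite[Section 3]{LS}, applied to arbitrary loops.

\subsection{Split sections}
Represent $\varphi$ by an area-preserving diffeomorphism fixing $p$. In each class of $\cS(X_i)$ choose a section that is constant, with value $p$, near the disk removed from $X_i$. For two such sections $s_1,s_2$ and a loop $u\in\Pi$, let $\sigma(s_1,s_2,u)$ equal $s_i$ in $X_i^\circ$, and let it be
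\[
(\theta,t)\mapsto(u(t),\theta,t)
\]
in the neck. We take $u$ to be stationary near its endpoints. Let $W_1$ be the factorization of $s_1$, and let $W_2$ be that of $s_2$ transported by $\varphi$. Then the factorization of $\sigma(s_1,s_2,u)$ is $W_2^uW_1$, where $W_2^u$ is obtained by conjugating each factor of $W_2$ by the point-push along $u$ (compare \cite[Theorem 2.1(b)]{LS}).

\begin{prop}\label{prop:split}
The map $\sigma$ is a bijection from $\cS(X_1)\times\cS(X_2)\times\Pi$ onto the set of isotopy classes of split sections.
\end{prop}
\begin{proof}
A split section can be isotoped to have constant value $p$ on the neck. Its two halves then cap off to sections of $X_1$ and $X_2$. Isotope these to the chosen representatives, through sections that are constant over the removed disks. The constant values trace two loops in $\Sigma$. Inserting these loops into the neck gives an isotopy to some $\sigma(s_1,s_2,u)$.

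Now suppose that $\sigma(s_1,s_2,u)$ and $\sigma(s_1',s_2',u')$ are isotopic. Since $\pi_2(\Sigma)=0$, the restriction of the isotopy to $X_i^\circ$ extends over the removed disk to an isotopy from $s_i$ to $s_i'$. Hence $s_i=s_i'$. Moreover some $v\in\Pi$ conjugates $W_2^uW_1$ to $W_2^{u'}W_1$, factor by factor. Lemma \ref{lem:circle}(a) applied to $W_1$ gives $v=1$, and applied to $W_2$ it gives $u=u'$.
\end{proof}

Let $H=H_1(\Sigma;\Z)$, and let $V_i\subseteq H$ be the span of the vanishing cycles of $X_i$. The next lemma is the computation of \cite[Lemma 4.2]{LS}.

\begin{lem}\label{lem:homology}
The difference $[\sigma(s_1,s_2,u)]-[\sigma(s_1,s_2,1)]$ is, up to a fixed sign, the class of the torus $u\times S^1$, and this class is linear in $[u]\in H$. If $m\geq0$ and $\delta\in(V_1+mH)\cap(\varphi_*V_2+mH)$, then there is a class $T_\delta\in H_2(M;\Z/m)$ with $T_\delta\cdot[u\times S^1]=[u]\cdot\delta$ modulo $m$ for all $u$.
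\end{lem}
\begin{proof}
The first statement follows from the definition of $\sigma$. For the second, $\delta$ bounds modulo $m$ in both $X_i^\circ$. Join the two bounding chains by $\delta\times\{\theta_0\}\times[0,1]$ to obtain a cycle $T_\delta$. It meets $u\times S^1\times\{1/2\}$ at the points of $u\cap\delta$.
\end{proof}

\subsection{Symplectic forms and the proof of Theorem \ref{thm:sums}}
\begin{lem}\label{lem:symplectic}
Fix finitely many sections of $X_1^\circ$ and of $X_2^\circ$. There is a symplectic form on $M$, with symplectic fibers, for which the following holds. A section of $M$ is symplectic if it restricts to sections from these lists and its projection to $\Sigma$ has rank at most one everywhere over the neck.
\end{lem}
\begin{proof}
The Gompf--Thurston construction \cite[Theorem 10.2.18]{GS} gives a closed form $\eta_i$ on $X_i$ that is positive on the fibers and standard near the critical points. Let $\omega_\Sigma$ be the area form, and scale $\eta_i$ so that the fibers have the same area as $\Sigma$. Over a neighborhood of the removed disk we have $\eta_i-\omega_\Sigma=d\beta_i$. Replace $\eta_i$ by $\eta_i-d(\chi\beta_i)$, where $\chi$ is a cutoff function on the base that equals $1$ near the disk. The new form is still positive on the fibers, and it equals $\omega_\Sigma$ near $\partial X_i^\circ$.

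The two forms now glue to a closed form $\eta$ on $M$ that equals $\omega_\Sigma$ on the neck. For small $\varepsilon>0$, the form $\pi^*\omega_{S^2}+\varepsilon\eta$ is symplectic \cite[Proposition 10.2.20]{GS}, and it is positive on the fibers and on the finitely many given sections. Over the neck, $\eta$ pulls back to zero under a section as in the statement, so that section is symplectic there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
After an isotopy, the given section is $(\theta,t)\mapsto(\gamma(\theta),\theta,t)$ in the neck, where $\gamma:\R/\Z\to\Sigma$ is a loop based at $p$. If $\gamma$ is trivial, apply Proposition \ref{prop:split} and Lemma \ref{lem:symplectic}.

Otherwise, let $\chi:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. For $n\in\Z$, change the section in the neck to
\[
(\theta,t)\mapsto\big(\gamma(\theta+n\chi(t)),\theta,t\big).
\]
This changes its factorization from $W_2W_1$ to $W_2^{\gamma^n}W_1$. The product of the factors of each $W_i$ lies in $\Pi$, so Lemma \ref{lem:circle}(a) applies to both. As in Proposition \ref{prop:split}, the new sections are pairwise non-isotopic. Lemma \ref{lem:symplectic} makes them all symplectic.
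\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}, assuming Theorem \ref{thm:defects}}
After changing the identification of the fiber of $X_2$ with $\Sigma$, we may assume that the coset is the Torelli group itself. The sets $U_j=U(\cD(X_j))$ are open and nonempty. Choose separating curves $a_j\in U_j$ with $i(a_1,a_2)>0$, and put
\[
\varphi_n=T_{a_1}^nT_{a_2}^n.
\]
These maps lie in the Torelli group. Let $\beta$ be a simple closed curve that meets both $a_j$. The inequality $\big|i(T_a^nx,y)-|n|\,i(x,a)i(a,y)\big|\leq i(x,y)$ of \cite[Proposition 3.4]{FM} shows that $\varphi_n\beta\to a_1$ and $\varphi_n^{-1}\beta\to a_2$ in $\PML$, and that the lengths of both curves tend to infinity.

Suppose that $\gamma_1=\varphi_n\gamma_2$ with $\gamma_j\in\cD(X_j)$. For large $n$, inequality \eqref{eq:uniform} gives
\[
C\ell(\beta)\ell(\gamma_2)\geq i(\beta,\gamma_2)=i(\varphi_n\beta,\gamma_1)\geq\varepsilon\,\ell(\varphi_n\beta)\ell(\gamma_1).
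\]
Hence $\ell(\gamma_2)>\ell(\gamma_1)$ once $n$ exceeds a bound that does not depend on the $\gamma_j$. The same argument with $\varphi_n^{-1}$ gives $\ell(\gamma_1)>\ell(\gamma_2)$. So $\cD(X_1)\cap\varphi_n\cD(X_2)=\emptyset$ for all large $n$. Every section is then split, and Proposition \ref{prop:split} finishes the proof. \qed

\section{Defects of sparse fibrations}\label{sec:defects}

This section proves Theorem \ref{thm:defects}, whose hypotheses we now assume. They imply that $G$ contains no nontrivial central element of $\Mod(\Sigma)$. Let $\widetilde G\leq\Mod(\Sigma,p)$ be the preimage of $G$.

The plan is as follows. We choose a curve $c$ for which the number of turns that a geodesic makes around $c$ can be measured $\widetilde G$-invariantly. We show that, with boundedly many exceptions, each place where a defect winds many times around $c$ is matched with a place where it winds around a different curve of $G\cdot c$. We then find a lamination that winds around $c$ only. Defects cannot approach it.

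\subsection{Choice of a curve}
\begin{lem}\label{lem:curve}
There is a simple closed curve $c\in U(\cV(X))$ whose stabilizer in $G$ is trivial.
\end{lem}
\begin{proof}
Since $X$ is sparse, some attracting lamination of a pseudo-Anosov map lies outside the closure of $\cV(X)$ in $\PML$. It has positive intersection with every point of that closure, so it lies in $U(\cV(X))$. Let $O$ be an open neighborhood of it with closure in $U(\cV(X))$. If $z\in G$ fixes a curve $c\in O$, then \eqref{eq:uniform} gives
\[
\varepsilon\,\ell(c)\ell(z\alpha_j)\leq i(c,z\alpha_j)=i(c,\alpha_j)\leq C\ell(c)\ell(\alpha_j)\qquad(1\leq j\leq r).
\]
The $\alpha_j$ fill, so $z$ lies in a finite set that does not depend on $c$.

It now suffices to show that a noncentral $z$ cannot fix every curve in a nonempty open set $O'$. Indeed, we can then shrink $O$ finitely many times to avoid the closed fixed sets of the nontrivial elements of the finite set. Choose finitely many curves whose common stabilizer is the center of $\Mod(\Sigma)$, and a pseudo-Anosov map $f$ with attracting lamination in $O'$. A high power $f^n$ moves all these curves into $O'$. If $z$ fixed their images, then $f^{-n}zf^n$ would be central, and so would $z$.
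\end{proof}

Fix such a $c$. From now on $C$ denotes constants that depend only on $X$, $c$ and the metric. For $z\in G$ we have
\begin{equation}\label{eq:lengths}
\ell(z\alpha_1)\leq C\sum_ji(\alpha_1,z^{-1}\alpha_j)\leq C\sum_j\ell(z^{-1}\alpha_j)\leq C\sum_ji(c,z^{-1}\alpha_j)\leq C\ell(zc).
\end{equation}
The first inequality holds because the $\alpha_j$ fill and $i$ is invariant. The third holds because $c\in U(\cV(X))$.

\subsection{Projections}
Let $\bY$ be the set of all lifts to $\HH$ of the closed geodesics in $G\cdot c$. We call its elements \emph{lines}. The group $\widetilde G$ acts on $\bY$. For a geodesic $L$ covering a closed geodesic, let $\ell(L)$ be the length of that closed geodesic, so that $\ell(L)\geq\sys(\Sigma)$. Let $\pr_L$ be the nearest-point projection to $L$. For a geodesic segment $I$, let $J_L(I)$ be the subsegment of points within distance $1$ of $L$. Its length $|J_L(I)|$ differs from $\diam\pr_L(I)$ by at most a universal constant.

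We use the following results of \cite[Theorem 4.1, Lemma 2.2, Proposition 2.3, Lemma 3.6]{BBFS}.

\begin{thm}[Bestvina--Bromberg--Fujiwara--Sisto]\label{thm:BBFS}
Suppose that each $L\in\bY$ has an associated metric space, containing a nonempty subset $\pi_L(Y)$ for each $Y\neq L$. Suppose that a group acts preserving these data. Put $d^\pi_L(Y,Y')=\diam(\pi_L(Y)\cup\pi_L(Y'))$, and assume that for some $\theta_0$ and all distinct $L,Y,Y'$:
\begin{enumerate}
\item[(P0)] $d^\pi_L(Y,Y)\leq\theta_0$;
\item[(P1)] if $d^\pi_L(Y,Y')>\theta_0$, then $d^\pi_Y(L,Y')\leq\theta_0$;
\item[(P2)] for fixed $Y,Y'$, only finitely many $L$ have $d^\pi_L(Y,Y')>\theta_0$.
\end{enumerate}
Put $\theta=11\theta_0$. Then there are invariant symmetric functions $d_L$ with $|d_L-d_L^\pi|\leq2\theta_0$ such that the following hold for every $K>2\theta$.
\begin{enumerate}[(a)]
\item The set $\bY_K(Y,Y')=\{L\neq Y,Y':d_L(Y,Y')>K\}$ is finite. It is totally ordered by declaring $L<L'$ if $d_L(Y,L')>\theta$, and exchanging $Y$ and $Y'$ reverses the order.
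\item For any $Y''$, the set $\bY_K(Y,Y')$ consists of an initial segment that is also initial in $\bY_K(Y,Y'')$, then at most two elements, then a terminal segment that is also terminal in $\bY_K(Y'',Y')$.
\end{enumerate}
\end{thm}

Elements of $\widetilde G$ are not isometries of $\HH$, so the projections $\pr_L$ are not equivariant. We replace them by combinatorial ones.

\begin{lem}\label{lem:proj}
There are $\widetilde G$-invariant functions $d_L$ satisfying conclusions (a) and (b) of Theorem \ref{thm:BBFS}, and a constant $\theta_1$, with the following properties.
\begin{enumerate}[(a)]
\item A geodesic segment that lies within distance $2$ of two distinct lines $L,L'$ has length less than $\theta_1\min\{\ell(L),\ell(L')\}$.
\item If lines $Y,Y'$ pass within distance $\diam\Sigma$ of points $x,x'$ respectively, then for all $L\neq Y,Y'$,
\[
\Big|\,d_L(Y,Y')-\frac{|J_L([x,x'])|}{\ell(L)}\Big|\leq\theta_1.
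\]
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: Overlaps.} Distinct lifts $L,L'$ of closed geodesics satisfy
\begin{equation}\label{eq:overlap}
\diam\pr_L(L')\leq\ell(L)+\ell(L')+C.
\end{equation}
Otherwise, for $C$ large, $L$ and $L'$ stay within distance $\sys(\Sigma)/5$ of each other for time $\ell(L)+\ell(L')$. Let $\tau,\tau'\in\Pi$ be the generators of their stabilizers that translate in the common direction. Then $\tau\tau'$ and $\tau'\tau$ send the starting point on $L$ to points at distance at most $4\sys(\Sigma)/5$ from each other. So $\tau$ and $\tau'$ commute, and $L=L'$.

\emph{Step 2: Equivariant projections.} A line $L$ covers $zc$ for a unique $z\in G$. Call the lifts of $z\alpha_1$ that cross $L$ the \emph{rungs} of $L$. They are pairwise disjoint, so we may list them in order as $(R_j)_{j\in\Z}$. There are $k=i(c,\alpha_1)>0$ rungs in each period of $L$. Give the set of rungs the metric $|j-j'|/k$. For $Y\neq L$, let $\pi_L(Y)$ be the set of rungs $R_j$ such that some endpoint of $Y$ lies weakly between $R_{j-1}$ and $R_{j+1}$. This set is nonempty, because $Y$ and $L$ share no endpoint. The definition uses only the cyclic order on $\partial\HH$, so it is $\widetilde G$-equivariant.

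By \eqref{eq:lengths} and \eqref{eq:overlap}, each rung projects to a subset of $L$ of diameter at most $C\ell(L)$. So if $\xi\in\partial\HH$ lies between $R_{j-1}$ and $R_{j+1}$, then $\pr_L(\xi)$ is within $C\ell(L)$ of $R_j\cap L$. The distance from $R_j\cap L$ to $R_{j'}\cap L$ differs from $\ell(L)|j-j'|/k$ by at most $\ell(L)$. Therefore
\begin{equation}\label{eq:compare}
\Big|\,d^\pi_L(Y,Y')-\frac{\diam\pr_L(Y\cup Y')}{\ell(L)}\Big|\leq C.
\end{equation}

\emph{Step 3: The axioms.} To check (P0), we may assume by equivariance that $Y$ covers $c$. Then $\ell(Y)\leq C\ell(L)$, and \eqref{eq:overlap} and \eqref{eq:compare} bound $d_L^\pi(Y,Y)$. Applying \eqref{eq:compare} again, we obtain
\begin{equation}\label{eq:bounded}
\diam\pr_L(Y)\leq C\ell(L)\qquad\text{for all distinct }L,Y\in\bY.
\end{equation}

For (P1), suppose that $d^\pi_L(Y,Y')$ is large. By \eqref{eq:compare} and \eqref{eq:bounded}, the sets $\pr_L(Y)$ and $\pr_L(Y')$ are far apart. So the perpendicular from any $y\in Y'$ to $Y$ passes within distance $1$ of $L$, and $\pr_Y(y)$ is within distance $1$ of $\pr_Y(L)$. Now \eqref{eq:compare} and \eqref{eq:bounded} bound $d_Y^\pi(L,Y')$.

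For (P2), fix $x\in Y$ and $x'\in Y'$. If $d^\pi_L(Y,Y')$ is large, then $|J_L([x,x'])|\geq\ell(L)$. So $L$ covers a closed geodesic of length at most $|[x,x']|$ and passes within distance $1$ of $[x,x']$. There are finitely many such $L$.

Theorem \ref{thm:BBFS} now provides the $d_L$. Property (a) follows from \eqref{eq:bounded}, and property (b) follows from \eqref{eq:compare} and \eqref{eq:bounded}.
\end{proof}

\subsection{Tracks on the base}
Fix $K>\max\{2\theta,\theta_1\}$. For $1\neq\gamma\in\Pi$, choose a point $x$ on the axis of $\gamma$ and a lift $Y_\gamma$ of $c$ within distance $\diam\Sigma$ of $x$. Put $I_\gamma=[x,\gamma x]$. Let $n_c(\gamma)$ be the number of lifts of $c$ in $\bY_K(Y_\gamma,\gamma Y_\gamma)$, and let $n'(\gamma)$ be the number of other lines in this set.

\begin{prop}\label{prop:tracks}
There is a constant $C_K$ such that $n_c(\gamma)\leq n'(\gamma)+C_K$ for every $\gamma$ representing an element of $\cD(X)$.
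\end{prop}
\begin{proof}
In this proof, ``bounded'' means bounded independently of $\gamma$. Let $P$ be the base of $X^\circ$ with small open disks about the critical values removed. Fix a triangulation of $P$ whose vertices are $v_0,\dots,v_r$, one on each boundary circle, so that each boundary circle is an edge. Let $v_0$ lie on the outer boundary $e_0$. A section with defect $\gamma$ gives a homomorphism $\rho:\pi_1(P,v_0)\to\widetilde G$ that lifts the monodromy. After conjugating by an element of $\Pi$ and orienting $e_0$ suitably, we have $\rho(e_0)=\gamma$.

\emph{Step 1: Marking the edges.} We define a $\rho$-equivariant map $f$ from the vertices of the universal cover $\widetilde P$ to $\bY$. Send the base lift of $v_0$ to $Y_\gamma$. For $j\geq1$, fix a lift $\tilde v_j$, and let $x_j\in\pi_1(P,v_0)$ move it one step along its boundary component. Then $\rho(x_j)$ is a Dehn twist lifting a fixed twist in $\Mod(\Sigma)$. Such lifts form at most two $\Pi$-conjugacy classes, according to the component of the complement of the curve that contains $p$. So $\rho(x_j)=utu^{-1}$, with $u\in\Pi$ and with $t$ in a finite list independent of $\gamma$. Put $f(\tilde v_j)=uY_*$, where $Y_*$ is a fixed line.

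On each edge $[v,v']$ of $\widetilde P$, mark one point for each element of $\bY_K(f(v),f(v'))$, in order, and label the point by that element. We do this equivariantly, so that the marked points descend to $P$. The $j$-th inner boundary circle carries $|\bY_K(Y_*,tY_*)|$ points, which is a bounded number. The base lift $\tilde e_0$ of $e_0$ is labelled by $\bY_K(Y_\gamma,\gamma Y_\gamma)$.

\emph{Step 2: Joining the marked points.} Consider a triangle of $\widetilde P$ with vertices labelled $Y,Y',Y''$. At each corner, take the longest common initial sequence of labels on the two sides leaving that corner. By Theorem \ref{thm:BBFS}(b), at most two points of a side lie in neither of its two corner sequences.

The two corner sequences of a side share at most one point. Suppose instead that $L<L'$ in $\bY_K(Y,Y')$ both lie in the two sequences. The corner at $Y$ gives $L'<L$ in $\bY_K(Y'',Y)$, so $d_L(Y'',L')\leq\theta$. The corner at $Y'$ gives $L<L'$ in $\bY_K(Y'',Y')$, so $d_L(Y'',L')>\theta$. This is a contradiction.

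Discard the last term of each corner sequence, and join the remaining pairs of equally labelled points by parallel arcs cutting off the corner. The arcs in a triangle are then disjoint, and at most $12$ of its marked points are left unjoined. Drawn equivariantly, the arcs descend to a union of disjoint embedded arcs and circles in $P$, which we call tracks. The label is constant along each lift of a track. Only boundedly many tracks end on an inner boundary circle or at an unjoined point. Hence all but boundedly many marked points of $e_0$ are joined in pairs by tracks.

\emph{Step 3: Counting.} Let a track join two points of $e_0$ whose lifts to $\tilde e_0$ have labels $L$ and $L'$. These labels are distinct, and we suppose that $L$ covers $c$. Close up the track by paths to $v_0$ along the initial part of $e_0$, obtaining $w\in\pi_1(P,v_0)$ with $L=\rho(w)L'$. The loop $w$ is freely homotopic to the simple closed curve formed by the track and the subarc of $e_0-\{v_0\}$ between its ends.

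If this curve encloses no critical value, then $w=1$, which contradicts $L\neq L'$.

If it encloses all of them, then $w=e_0^{\pm1}$ and $L=\gamma^{\pm1}L'$. By Lemma \ref{lem:proj}(b), $L$ passes within distance $1$ of both $I_\gamma$ and $\gamma^{\pm1}I_\gamma$. By convexity it passes within distance $1$ of their common endpoint. Only boundedly many lifts of $c$ do so.

In the remaining case the curve has critical values on both sides. Since $X$ is indecomposable, the image of $\rho(w)$ in $G$ is nontrivial, so it does not fix $c$. Hence $L'$ does not cover $c$.

Thus all but boundedly many of the points counted by $n_c(\gamma)$ are paired with distinct points counted by $n'(\gamma)$.
\end{proof}

\subsection{A lamination that winds only around $c$}
Let $\lambda_0$ be the attracting lamination of a pseudo-Anosov map, and put $\lambda_N=T_c^N\lambda_0$. Let $\Lambda_N$ be the closed set of geodesics in $\HH$ that cross no leaf of the preimage of $\lambda_N$. Any lift of $T_c^N$ carries $\Lambda_0$ onto $\Lambda_N$.

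\begin{lem}\label{lem:spiral}
There is a constant $R_0$ with the following property. For every $A>0$ and all sufficiently large $N$, each geodesic in $\Lambda_N$ is covered, apart from gaps of length at most $R_0$, by segments of length at least $A$, each lying within distance $1/2$ of a lift of $c$.
\end{lem}
\begin{proof}
Here ``bounded'' means bounded independently of $N$. A geodesic in $\Lambda_0$ is a leaf or a diagonal of a complementary ideal polygon. It is therefore asymptotic to a leaf. Half-leaves are dense in $\lambda_0$, so the geodesic crosses a lift of $c$. By compactness, the geodesics in $\Lambda_0$ cross lifts of $c$ at bounded intervals. So the triples $(L_-,L,L_+)$ of lifts of $c$ that they cross consecutively form finitely many $\Pi$-orbits.

The lift of $T_c^N$ that fixes $L_-$ and $L$ sends $L_+$ to $\tau^{\pm N}L_+$, where $\tau$ generates the stabilizer of $L$ in $\Pi$. Now let $\beta\in\Lambda_N$ cross the lifts $(L_j)_{j\in\Z}$ of $c$, in order, at points $x_j$. Let $[u_j,v_j]$ be the common perpendicular from $L_j$ to $L_{j+1}$. By the above, $[u_j,v_j]$ has bounded length, and the points $v_{j-1},u_j\in L_j$ are at distance at least $N\ell(c)-C$.

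By \eqref{eq:bounded}, the points $x_{j-1}$ and $x_{j+1}$ project to $L_j$ within bounded distance of $v_{j-1}$ and $u_j$ respectively. For large $N$, the segment $[x_{j-1},x_{j+1}]$ therefore contains a subsegment that lies within distance $1/2$ of $L_j$ and whose endpoints are within bounded distance of $v_{j-1}$ and $u_j$. These subsegments have length at least $N\ell(c)-C$, and each ends within bounded distance of the start of the next. Since the $x_j$ tend to both ends of $\beta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defects}]
\emph{Step 1: Constants.} Put $A_0=\theta_1\ell(c)$. Choose $K>2\theta$ with
\[
(K-2\theta_1)\sys(\Sigma)>R_0+2A_0+1,
\]
and put $A_1=(K+\theta_1+1)\ell(c)$. Choose $N$ as in Lemma \ref{lem:spiral} for $A=2A_1$. Then for $j=0,1$:
\begin{quote}
$(*)$\quad every subsegment of length $R_0+2A_j$ of a geodesic in $\Lambda_N$ contains a segment of length $A_j$ that lies within distance $1/2$ of a lift of $c$.
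\end{quote}
The closed set $\Lambda_N$ contains no lift of $c$. So we may choose $R\geq R_0+2A_1$ such that no geodesic of $\Lambda_N$ stays within distance $2$ of a lift of $c$ for time $2R$.

Call a unit tangent vector \emph{good} if, throughout the time interval $[-R,R]$, its geodesic stays at distance less than $1/2$ from some unit speed geodesic of $\Lambda_N$. This is an open, $\Pi$-invariant condition, and it holds for vectors tangent to $\Lambda_N$. For $1\neq\gamma\in\Pi$, let $B(\gamma)$ be the measure of the set of points of $I_\gamma$ whose tangent vector is not good. Write $J_L=J_L(I_\gamma)$.

\emph{Step 2: $n'(\gamma)\leq B(\gamma)$.} Each $L\in\bY_K(Y_\gamma,\gamma Y_\gamma)$ satisfies
\[
|J_L|>(K-\theta_1)\ell(L)>R_0+2A_0+1+\theta_1\ell(L).
\]
By Lemma \ref{lem:proj}(a), the midpoints of the segments $J_L$ for distinct such $L$ are more than $1$ apart. Suppose that $L$ does not cover $c$, and let $y$ lie within distance $1/2$ of the midpoint of $J_L$. The segment of length $R_0+2A_0$ centered at $y$ lies in $J_L$. If $y$ were good, then by $(*)$ this segment would contain one of length $A_0$ lying within distance $1$ of both $L$ and a lift of $c$. This contradicts Lemma \ref{lem:proj}(a). So each line counted by $n'(\gamma)$ gives its own unit interval of points that are not good.

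\emph{Step 3: $n_c(\gamma)+2\geq(\ell(\gamma)-B(\gamma)-2R)/(4R)$.} Let $y\in I_\gamma$ be a good point at distance at least $R$ from the endpoints. By $(*)$, the segment of radius $R$ about $y$ contains a segment of length $A_1$ within distance $1$ of some lift $L$ of $c$. By Lemma \ref{lem:proj}(b), $L$ is $Y_\gamma$, or $\gamma Y_\gamma$, or an element of $\bY_K(Y_\gamma,\gamma Y_\gamma)$. By the choice of $R$, the segment of radius $R$ about $y$ is not contained in $J_L$. So $y$ is within distance $R$ of an endpoint of $J_L$. Each $L$ thus accounts for a set of points $y$ of measure at most $4R$.

\emph{Step 4: Conclusion.} We claim that $[\lambda_N]\in U(\cD(X))$. If not, there are defects $\gamma_n$ with $i(\lambda_N,\gamma_n)/\ell(\gamma_n)\to0$. Every essential closed curve has positive intersection with $\lambda_N$, so $\ell(\gamma_n)\to\infty$. After passing to a subsequence, the currents $\gamma_n/\ell(\gamma_n)$ converge to a current $\nu$ with $i(\lambda_N,\nu)=0$. The support of $\nu$ lies in $\Lambda_N$.

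View these currents as probability measures on the unit tangent bundle of $\Sigma$. The vectors that are not good form a closed set of $\nu$-measure zero, so $B(\gamma_n)/\ell(\gamma_n)\to0$. Steps 2 and 3 then give $n_c(\gamma_n)-n'(\gamma_n)\to\infty$, which contradicts Proposition \ref{prop:tracks}.
\end{proof}

\section{Fibrations with finitely many sections}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite}. The fibration in part (a) will also be the summand used for Theorem \ref{thm:main}. Fibrations of this kind on blown-up ruled surfaces go back to Matsumoto \cite{Mat}, and Hamada \cite{Ham} constructed many $(-1)$-sections of the Matsumoto--Cadavid--Korkmaz examples.

\subsection{A conic bundle over an elliptic curve}
Let $E$ be an elliptic curve, let $\cL$ be a line bundle of degree $g-1$ on $E$, and put $Q=H^0(E,\cL^2)$. The bundle $\cL^2$ has no base points. Fix $q_0\in Q$ with simple zeros. For $(q_1,q_2)\in Q^2$, let $X$ be the double cover of $\CP^1\times E$ defined in the total space of $\mathcal O(1)\boxtimes\cL$ by
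\[
y^2=q_0(x)+2q_1(x)t+q_2(x)t^2,\qquad(t,x)\in\CP^1\times E.
\]
Let $\pi:X\to\CP^1$ and $h:X\to E$ be the projections. The fiber $\Sigma=\pi^{-1}(0)$ is a smooth curve of genus $g$ that does not depend on $(q_1,q_2)$.

\begin{lem}\label{lem:model}
For $(q_1,q_2)$ in a nonempty Zariski open set $\Omega\subseteq Q^2$, the map $\pi$ is a Lefschetz fibration with $8(g-1)$ singular fibers, none of which has a rational component. The surface $X$ is a ruled surface over $E$ blown up at $4(g-1)$ points, and $\pi$ has exactly $8(g-1)$ holomorphic sections.
\end{lem}
\begin{proof}
As $q_1,q_2$ and the scale of $q_0$ vary, the branch curves form a linear system. Its base points are the zeros of $q_0$ on $\{t=0\}$, where the branch curve is smooth. By Bertini's theorem, the general $X$ is smooth.

The elements of $Q$ that vanish identically, have a triple zero, or have two multiple zeros form a subvariety of codimension at least $2$. For each $t\neq0$, the map $(q_1,q_2)\mapsto q_0+2q_1t+q_2t^2$ is an affine surjection onto $Q$, and similarly at $t=\infty$. So for general $(q_1,q_2)$ this subvariety is avoided for all $t$. Each fiber of $\pi$ then has at most one singular point, which is a node, and $\pi$ is a Lefschetz fibration. Every component of a fiber maps onto $E$, so none is rational.

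The map $h$ is a conic bundle with discriminant $q_1^2-q_0q_2\in H^0(E,\cL^4)$. Since $X$ is smooth, the discriminant has $4(g-1)$ simple zeros. Over each zero, the conic is a pair of lines $y=\pm(y_0+y_1t)$, and these lines are sections of $\pi$. Any holomorphic section of $\pi$ lies in a fiber of $h$, so it is one of these lines. Finally, $\chi(X)=4(g-1)$, so $\pi$ has $\chi(X)+4g-4=8(g-1)$ singular fibers.
\end{proof}

Fix $(q_1,q_2)\in\Omega$. The next proof uses the automatic transversality of Gromov and Hofer--Lizan--Sikorav \cite{HLS}.

\begin{prop}\label{prop:holomorphic}
Every smooth section $s$ of $\pi:X\to\CP^1$ has self-intersection $-1$ and is isotopic to a holomorphic section.
\end{prop}
\begin{proof}
The canonical bundle of $X$ is $\pi^*\mathcal O(-1)\otimes h^*\cL$. Since $\pi_2(E)=0$, the map $h\circ s$ is null-homotopic, so $c_1(X)\cdot[s]=1$. The section avoids the critical points of $\pi$. Along it, $TX$ is therefore an extension of $T\CP^1$ by the vertical tangent bundle, which is the normal bundle of $s$. Hence $[s]^2=-1$.

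Let $J$ and $j$ be the complex structures of $X$ and $\CP^1$. The antilinear map $\frac12(ds+J\circ ds\circ j)$ has vertical values. Extend it to an antilinear bundle map $\xi$ from $\pi^*T\CP^1$ to the vertical tangent bundle, supported away from the critical points. For $\tau\in[0,1]$ put
\[
J_\tau=J-2\tau J\circ\xi\circ d\pi.
\]
These are almost complex structures that agree with $J$ on the fibers and make $\pi$ holomorphic. The section $s$ is $J_1$-holomorphic. All the $J_\tau$ are tamed by the sum of a K\"ahler form and a large multiple of $\pi^*\omega_{\CP^1}$.

Let $\mathcal M$ be the space of pairs $(\tau,s')$, where $s'$ is a $J_\tau$-holomorphic section homologous to $s$. A bubble of a sequence of sections would be a rational curve in a fiber. There are none, so $\mathcal M$ is compact by Gromov's theorem. The linearized equation at $s'$ is a real-linear Cauchy--Riemann operator on a line bundle of degree $-1$ over $S^2$. It has index zero. It is injective because the zeros of a nonzero solution count positively. So it is an isomorphism, and $\mathcal M\to[0,1]$ is a covering map. The sheet through $(1,s)$ is the required isotopy.
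\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(a)]
Distinct irreducible curves intersect nonnegatively, so distinct curves of self-intersection $-1$ are not homologous. Now apply Lemma \ref{lem:model} and Proposition \ref{prop:holomorphic}.
\end{proof}

Since $X$ has a section, $H/V\cong H_1(X;\Z)\cong H_1(E;\Z)$, where $V\subseteq H$ is the span of its vanishing cycles. Thus $V$ is a direct summand of rank $2g-2$.

\subsection{Fibrations with $b^+=1$}
\begin{proof}[Proof of Theorem \ref{thm:finite}(b)]
Let $F$ be the fiber class and let $\kappa$ be the Poincar\'e dual of the canonical class. Then $F^2=0$ and $\kappa\cdot F=2g-2$. So the plane spanned by $F$ and $\kappa$ is indefinite, and its orthogonal complement is negative definite. Since $b_1\leq2g$, we have $b_2\leq r+2$. It follows that
\[
\kappa^2=2(r+4-4g)+3(2-b_2)\geq8-8g-r.
\]

Let $s$ be the class of a section, and put $n=-s^2$. Then $0<n<r$ by Lemma \ref{lem:circle}(b). Also $s\cdot F=1$, and $s\cdot\kappa=n-2$ by adjunction. Write $s=s_\parallel+s_\perp$ with respect to the plane and its complement. The component $s_\parallel$ depends only on $n$, and
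\[
-s_\perp^2=n+\frac{n-2}{g-1}-\frac{\kappa^2}{(2g-2)^2}\leq2n+1+\frac r4<\frac{9r}4.
\]
So the difference $v$ of two sections with the same $n$ lies in the negative definite complement and satisfies $-v^2<9r$. If $v$ is divisible by $\lceil3\sqrt r\,\rceil$ modulo torsion, then $v$ is torsion. Each $n$ therefore contributes at most $\lceil3\sqrt r\,\rceil^{b_2}$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(c)]
Take $X$ as above with $g=2$, so that $\chi(X)=4$ and $X$ has signature $-4$. The level $m$ congruence subgroup of $\mathrm{Sp}(4,\Z)$ is Zariski dense. We may therefore choose $\varphi$ acting trivially on $H/mH$ with $V\cap\varphi_*V=0$. The sum $M=X\#_\varphi X$ has $16$ singular fibers, $b_1=0$, Euler characteristic $12$ and signature $-8$. So $b^+(M)=1$, and its sections represent finitely many homology classes by (b).

Choose a primitive $\delta\in V$ and a loop $u$ with $[u]\cdot\delta=1$. By Lemma \ref{lem:homology}, the sections $\sigma(s_1,s_2,u^k)$ for $0\leq k<m$ are homologically distinct.
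\end{proof}

\section{Isomorphism classes of sections}\label{sec:isom}

We keep the fibration $X$ of Section \ref{sec:finite} and prove Theorem \ref{thm:main}. An \emph{elementary transformation} of a factorization replaces adjacent factors $t'\cdot t$ by $(t'tt'^{-1})\cdot t'$, or does the reverse. Any two Hurwitz systems with the same base point give factorizations related by such moves. By Baykur--Hayano \cite[Theorem 1.1]{BH}, two Lefschetz fibrations with sections are isomorphic if their factorizations in $\Mod(\Sigma,p)$ are related by elementary transformations and global conjugations.

\begin{lem}\label{lem:transitive}
The factorizations of any two pointed sections of $X$ are related by elementary transformations alone.
\end{lem}
\begin{proof}
By Proposition \ref{prop:holomorphic}, it suffices to treat pointed holomorphic sections. Let $\widetilde\Sigma$ be the universal cover of $(\Sigma,p)$. Consider the space $Z$ of tuples $(\tilde z,y_1,q_1,q_2)$ in which $\tilde z\in\widetilde\Sigma$ lies over a point $(x,y_0)\in\Sigma$, the vector $y_1$ lies in $\cL_x$, and $q_1,q_2\in Q$ satisfy
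\[
q_1(x)=y_0y_1,\qquad q_2(x)=y_1^2.
\]
Since $\cL^2$ has no base points, $Z$ is an affine bundle over the total space of a line bundle on $\widetilde\Sigma$. So it is a connected complex manifold. The subset $Z_\Omega$ where $(q_1,q_2)\in\Omega$ is the complement of a proper analytic subset, and hence it is connected too.

A point of $Z_\Omega$ is a fibration in our family together with a pointed holomorphic section. The section is the line $y=y_0+y_1t$ over $x$, and the path is specified by $\tilde z$. All these fibrations have the same reference fiber $\Sigma$. Each point of $Z_\Omega$ thus determines a factorization in $\Mod(\Sigma,p)$, up to elementary transformations. This equivalence class is locally constant, since a Hurwitz system and its monodromy persist under small deformations. It is therefore constant on $Z_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
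We first check that $X$ satisfies the hypotheses of Theorem \ref{thm:rigid}. It has a finite, positive number of sections, so it is indecomposable by Theorem \ref{thm:sums}. Its monodromy commutes with the involution $y\mapsto-y$ of $\Sigma$, which therefore fixes every vanishing cycle. This involution has quotient $E$, so it is not central, and its fixed set in $\PML$ is a proper closed subset. Hence $X$ is sparse. Finally, the monodromy acts trivially on $H/V\cong\Z^2$. So for $g=2$ it does not contain the hyperelliptic involution, which acts by $-1$.

Choose $\varphi$ in the Torelli group as in Theorem \ref{thm:rigid}, and let $M=X\#_\varphi X$. Every section of $M$ is isotopic to exactly one $\sigma(s_1,s_2,u)$, and $|\cS(X)|=8(g-1)$. This proves (a).

Since $\varphi_*V=V$ has rank $2g-2$, Lemma \ref{lem:homology} with $m=0$ shows that the tori $u\times S^1$ form a subgroup of $H_2(M;\Z)$ of rank at least $2g-2$. The classes $[\sigma(s_1,s_2,u)]$, for fixed $s_1$ and $s_2$, form a coset of it. This proves (b). Part (c) follows from Lemma \ref{lem:symplectic}, because $\cS(X)$ is finite.

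For (d), the factorization of $\sigma(s_1,s_2,u)$ is $W_2^uW_1$. Here $W_1$ is the factorization of a pointed section of $X$, and $W_2^u$ is the $\varphi$-conjugate of the factorization of another. Apply Lemma \ref{lem:transitive} to each half. It shows that the factorizations of any two sections of $M$ are related by elementary transformations. The sections are therefore isomorphic by \cite[Theorem 1.1]{BH}.
\end{proof}

\end{document}
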